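# The convex combination problem for continuous triangular norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alsina, Frank and Schweizer asked whether a nontrivial convex combination of two distinct t-norms can be a t-norm. We prove that for continuous t-norms it never is. No smoothness or Archimedean hypothesis is needed. More generally, for a class of weighted quasi-arithmetic means containing all power means, we find every pair of continuous t-norms whose mean is a t-norm. Up to ordinal sums there are two kinds of examples. One is rational. The other consists of completions of a t-norm prescribed above a level curve.

## 1. Introduction

A *t-norm* is a commutative, associative, nondecreasing operation on $[0,1]$ with neutral element $1$. A continuous t-norm is *Archimedean* if its only idempotents are $0$ and $1$. It then has an additive generator $t$, and it is called *strict* if $t(0)=\infty$ and *nilpotent* otherwise.

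Bauza-Llompart, Fernandez-Peralta and Munar [3] study the continuous t-norms that take prescribed values along a curve or above a level curve. Such data can have infinitely many completions. Averaging two completions preserves the data and every axiom except possibly associativity. Whether associativity can survive is a well-known problem of Alsina, Frank and Schweizer [2]:

> Can a nontrivial convex combination of two distinct t-norms be a t-norm?

Without continuity it can (see [4]). For example, for $0\le c\le2$, the operation equal to $cxy$ on $[0,\frac12]^2$ and to $\min(x,y)$ elsewhere is a left-continuous t-norm. For continuous t-norms the conjectured answer is no. The main partial results are the following.

- Tomás [11] treated strict t-norms under additional regularity assumptions.
- Jenei [6] treated left-continuous t-norms with a common involutive level set.
- Ouyang and Fang [8] excluded several classes of continuous pairs.
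- Petrík and Sarkoci [10] settled pairs of nilpotent t-norms, and pairs of continuous Archimedean t-norms with different supports.
- Petrík [9] excluded certain pairs of strict t-norms having partial derivatives along their zero borders.

To my knowledge the problem has remained open, even for two strict t-norms. We settle it for all continuous t-norms. Throughout, $\lambda_1,\lambda_2>0$ and $\lambda_1+\lambda_2=1$.

**Theorem 1.** *Let $T_1,T_2$ be t-norms. If $\lambda_1T_1+\lambda_2T_2$ is a continuous t-norm, then $T_1=T_2$.*

Thus no three distinct continuous t-norms are collinear. Since associative copulas are continuous t-norms, a proper mixture of two distinct Archimedean copulas is never associative.

Theorem 1 is part of a classification. Let $h:[0,1]\to[0,\infty]$ be continuous and strictly decreasing with $h(1)=0$, and put
$$M(x,y)=h^{-1}\big(\lambda_1h(x)+\lambda_2h(y)\big).$$
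All weighted power means have this form, including the geometric and harmonic means. We need two types of one-parameter families of operations on $[0,\infty]$. In both, $\infty$ is absorbing.

**Rational families.** Fix $a\ge0$. For each real $c$ such that $V_c(s)=1+cs+as^2$ is positive on $[0,\infty)$, put
$$A_c(\xi,\eta)=\begin{cases}\dfrac{\xi+\eta+c\xi\eta}{1-a\xi\eta},&a\xi\eta<1,\\[2mm] \infty,&\text{otherwise.}\end{cases}$$

**Broken families.** Fix $0<b<\infty$ and an increasing homeomorphism $g:[0,b]\to[0,1]$. Write $\sigma=g(\min(\xi,b))+g(\min(\eta,b))$. For $c\ge0$, put
$$B_c(\xi,\eta)=\begin{cases}g^{-1}(\sigma),&\sigma<1,\\ b+(\xi-b)^++(\eta-b)^++c(\sigma-1),&\sigma\ge1.\end{cases}$$

**Theorem 2.** *Let $T_1\ne T_2$ be continuous t-norms. Then $M(T_1,T_2)$ is a t-norm if and only if $h(0)=\infty$ and $T_1,T_2$ have a common idempotent $e\in(0,1]$ such that:*

1. *$T_1=T_2$ outside $[0,e]^2$;*
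2. *in the coordinate $\xi=h(x)-h(e)$, their restrictions to $[0,e]^2$ are two members of one rational family or of one broken family.*

For $a=0$ and $e=1$, the rational family gives two familiar examples: the t-norms $xy\exp(-c\log x\log y)$ for the geometric mean, and the Hamacher t-norms for the harmonic mean. The broken families contain an arbitrary homeomorphism, so solutions need not be smooth.

The two kinds of partial data considered in [3] turn out to behave in opposite ways.

**Corollary 3.**

(a) *Let $\theta:(0,1)\to(0,1)$ be continuous and nondecreasing. If two distinct continuous Archimedean t-norms agree on the graph of $\theta$, then their $M$-mean is not a t-norm.*

(b) *Let $h(0)=\infty$, let $T$ be a continuous Archimedean t-norm, and let $0<x_0<1$. The restriction of $T$ to $\{T>x_0\}$ has an infinite family of strict completions that is closed under $M$.*

**Method.** For smooth operations it is classical to differentiate the associative law at the neutral element (compare [1]). Here the generators may be singular, and $T_1,T_2$ need not have generators. We show that this differentiation can nevertheless be carried out in the sense of measures. The resulting identity gives a formula for the difference between $T_1$ and the mean. A regularity bootstrap, of the kind familiar from [5], then makes it possible to solve the equation.

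## 2. Sufficiency and reduction

We use three standard facts about continuous t-norms $T$; see [7].

- If $e$ is idempotent and $x\le e\le y$, then $T(x,y)=x$.
- If $(z,e)$ is a component of the set of non-idempotents, there is a decreasing homeomorphism $t:[z,e]\to[0,L]$, with $0<L\le\infty$, such that $t(T(x,y))=\min(t(x)+t(y),L)$ on $[z,e]^2$.
- Operations defined by continuous additive generators, and their ordinal sums, are continuous t-norms.

### Sufficiency in Theorem 2

For $a\xi\eta<1$, direct calculation gives
$$A_c-\eta=\frac{\xi V_c(\eta)}{1-a\xi\eta},\qquad \partial_\xi A_c=\frac{V_c(\eta)}{(1-a\xi\eta)^2}=\frac{V_c(A_c)}{V_c(\xi)}.\tag{1}$$
Hence $\gamma(\xi)=\int_0^\xi ds/V_c(s)$ satisfies $\gamma(A_c)=\gamma(\xi)+\gamma(\eta)$ there. Also $A_c\to\infty$ as $a\xi\eta\uparrow1$. So $\gamma$ is an additive generator of $A_c$.

For $c>0$, the operation $B_c$ has the additive generator $g(\min(\xi,b))+(\xi-b)^+/c$. The operation $B_0$ is the ordinal sum of the operation generated by $g$ on $[0,b]$ and of $\xi+\eta-b$ on $[b,\infty]$.

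Each family is affine in $c$, and $c$ ranges over an interval. Under the conditions of Theorem 2, the mean is therefore given on $[0,e]^2$ by the member with parameter $\lambda_1c_1+\lambda_2c_2$. Elsewhere it equals $T_1$. It is an ordinal sum of continuous t-norms, hence a t-norm.

### Reduction for necessity

From now until the end of Section 7, assume that $T_1,T_2$ are continuous t-norms and that $T=M(T_1,T_2)$ is a t-norm. Then $T$ is continuous.

Since $T_i(x,x)\le x$, every idempotent of $T$ is an idempotent of both $T_i$. Thus $T_1=T_2=\min$ outside the squares $(z,e)^2$, where $(z,e)$ runs over the components of the non-idempotents of $T$.

Fix one component, with its generator $t:[z,e]\to[0,L]$. Define
$$S_i(u,v)=t\big(T_i(t^{-1}u,t^{-1}v)\big),\qquad \varphi(u)=h(t^{-1}u)-h(e),\qquad F_i=\varphi\circ S_i .$$
Each $S_i$ is a continuous, commutative, associative, nondecreasing operation on $[0,L]$ with neutral element $0$. The function $\varphi$ is continuous, strictly increasing and finite on $[0,L)$, with $\varphi(0)=0$. Moreover,
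$$\varphi(L)=\infty\iff z=0\text{ and }h(0)=\infty.\tag{2}$$
As a function of $\xi=\varphi(u)$ and $\eta=\varphi(v)$, $F_i$ is $T_i$ written in the coordinate $h-h(e)$.

For $u+v<L$, our hypothesis reads
$$\lambda_1F_1(u,v)+\lambda_2F_2(u,v)=\varphi(u+v).\tag{3}$$
Both summands are nondecreasing. Hence, for $\delta>0$ and $u+v+\delta<L$,
$$0\le\lambda_i\big(F_i(u+\delta,v)-F_i(u,v)\big)\le\varphi(u+v+\delta)-\varphi(u+v).\tag{4}$$

For $u+v<L$, put
$$D(u,v)=\lambda_1\big(F_1(u,v)-\varphi(u+v)\big)=-\lambda_2\big(F_2(u,v)-\varphi(u+v)\big).$$
This function is continuous and symmetric, and $D(0,v)=0$. Since $F_i\le\varphi(L)$,
$$|D(u,v)|\le\varphi(L)-\varphi(u+v).\tag{5}$$

If $D\equiv0$, continuity and monotonicity give $S_1=S_2=\min(u+v,L)$. **We therefore assume $D\not\equiv0$.** We shall prove that $\varphi(L)=\infty$ and that $F_1,F_2$ belong to one rational or broken family. By (2), this can occur on at most one component, which has the form $(0,e)$. Theorem 2 will follow.

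## 3. Level curves and small displacements

We begin with a reconstruction lemma.

**Lemma 4.** *Let $S$ be $S_1$ or $S_2$. Let $Z\subset(0,L)$ be such that $S(u,v)=u+v$ whenever $u+v\in Z$. If $X\in Z$ is an accumulation point of $Z$ from both sides, then $S(u,v)=u+v$ whenever $u+v\le X$.*

*Proof.* First, $S(w,v)=X$ implies $w+v=X$. Otherwise choose $Y\in Z$ strictly between $X$ and $w+v$. If $w+v>X$, monotonicity gives $S(w,v)\ge Y>X$. If $w+v<X$, it gives $S(w,v)\le Y<X$.

Now take $\delta>0$ with $X-\delta\in Z$. For $u+v=X-\delta$,
$$S(S(u,\delta),v)=S(S(u,v),\delta)=S(X-\delta,\delta)=X.$$
By the first paragraph, $S(u,\delta)=u+\delta$ for all $u\le X-\delta$. Associativity and induction give $S(u,n\delta)=u+n\delta$ whenever $u+n\delta\le X$. Since $\delta$ can be arbitrarily small, continuity finishes the proof. ∎

**Lemma 5.** *For almost every $u\in(0,L)$,*
$$\lim_{\varepsilon\downarrow0}\ \sum_{i=1}^2\lambda_i\,\frac{S_i(u,\varepsilon)-u}{\varepsilon}=1.\tag{6}$$

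*Proof.* The derivative $\varphi'(u)$ exists and is finite almost everywhere. Suppose it is positive. As $S_i(u,\varepsilon)\downarrow u$, equation (3) gives
$$\varphi(u+\varepsilon)-\varphi(u)=\sum_i\lambda_i\big(\varphi'(u)+o(1)\big)\big(S_i(u,\varepsilon)-u\big).$$
Both displacements are nonnegative, so (6) follows.

It remains to treat $Z=\{X\in(0,L):\varphi'(X)=0\}$. Let $X\in Z$, $0<u\le X$ and $\delta=u/n$. Consider the points $(j\delta,X-j\delta)$ for $0\le j\le n$. Two consecutive points are both obtained from $(j\delta,X-(j+1)\delta)$ by increasing one coordinate by $\delta$. By (4) and symmetry, their values under $\lambda_iF_i$ differ by at most $\varphi(X)-\varphi(X-\delta)$. Thus
$$\lambda_i|F_i(u,X-u)-\varphi(X)|\le n\big(\varphi(X)-\varphi(X-u/n)\big)\longrightarrow0.$$
So Lemma 4 applies to $Z$ for both operations.

All but countably many points of any set of reals are two-sided accumulation points of that set. Hence all but countably many $u\in Z$ lie strictly below such a point of $Z$. For these $u$, Lemma 4 gives $S_i(u,\varepsilon)=u+\varepsilon$ for small $\varepsilon$, and (6) holds. ∎

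## 4. Differentiating the associative law

Let $\Delta=\{(u,v):u,v>0,\ u+v<L\}$. Define a Radon measure $\pi$ on $\Delta$ by
$$\int\zeta\,d\pi=\int_0^L\!\!\int_0^X\zeta(u,X-u)\,du\,d\varphi(X).$$
It is symmetric in $u,v$, and it is the distributional derivative $\partial_u[\varphi(u+v)]$. We will use the following property:

$(*)$ If $E$ is Lebesgue null, then $\{u\in E\}$ and $\{v\in E\}$ are $\pi$-null.

The distribution $\mu_i=\lambda_i\partial_uF_i$ is a positive Radon measure. In terms of the Stieltjes measure of $F_i(\cdot,v)$,
$$\int\zeta\,d\mu_i=\lambda_i\int\Big(\int\zeta(s,v)\,F_i(ds,v)\Big)dv.$$
By (3), $\mu_1+\mu_2=\pi$. Hence $\mu_i=q_i\pi$ for Borel functions $q_1=q$ and $q_2=1-q$, with $0\le q\le1$.

**Proposition 6.** *There is a Borel function $p:(0,L)\to[0,1]$ such that, $\pi$-almost everywhere,*
$$q(u,v)-q(v,u)=p(v)-p(u),\tag{7}$$
$$\big(p(u)-p(v)\big)\big(q(u,v)-p(v)\big)=0.\tag{8}$$

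*Proof.* Take $\varepsilon_n\downarrow0$ and put
$$w_{i,n}(u)=\lambda_i\,\frac{S_i(u,\varepsilon_n)-u}{\varepsilon_n}\ge0.$$
After passing to a subsequence, $\min(w_{1,n},1)$ converges weak-star in $L^\infty(0,L)$ to a function $p$ with values in $[0,1]$. Set $p_1=p$ and $p_2=1-p$.

By Lemma 5 and Egorov's theorem, almost all of $(0,L)$ is covered by an increasing sequence of compact sets on each of which $w_{1,n}+w_{2,n}\to1$ uniformly. Fix one such set $K$. On $K$ we have $w_{i,n}\le2$ for large $n$, and $w_{i,n}\to p_i$ weak-star.

Fix $i$ and nonempty compact sets $E,E'\subset K$ with $E\times E'\subset\Delta$. For large $n$, define
$$I_n(E,E')=\frac{\lambda_i^2}{\varepsilon_n}\iint_{E\times E'}\big[F_i(S_i(u,\varepsilon_n),v)-F_i(u,v)\big]\,du\,dv.$$
Associativity and commutativity make the integrand symmetric in $u,v$. Therefore
$$I_n(E,E')=I_n(E',E).\tag{9}$$

Write the bracket as a Stieltjes integral and apply Fubini's theorem. This gives
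$$I_n(E,E')=\int\rho_n(s)\mathbf 1_{E'}(v)\,d\mu_i(s,v),$$
where, with $|\cdot|$ denoting Lebesgue measure,
$$\rho_n(s)=\frac{\lambda_i}{\varepsilon_n}\,\big|\{u\in E:u<s\le S_i(u,\varepsilon_n)\}\big|.$$
On $E$ we have $S_i(u,\varepsilon_n)-u\le2\varepsilon_n/\lambda_i$. So, for large $n$, $0\le\rho_n\le2$ and $\rho_n$ is supported in a fixed compact interval $J\supset E$ with $J\times E'\subset\Delta$. For continuous $\zeta$ on $J$, uniform continuity gives
$$\int\rho_n\zeta\,ds=\int_Ew_{i,n}\zeta\,du+o(1)\longrightarrow\int_Ep_i\zeta\,du.$$
Since the $\rho_n$ are uniformly bounded, $\int\rho_n\zeta\to\int_Ep_i\zeta$ for every $\zeta\in L^1(J)$.

By $(*)$, the first marginal of the finite measure $\mu_i|_{J\times E'}$ has a density in $L^1(J)$. Taking this density as $\zeta$, we obtain
$$I_n(E,E')\longrightarrow\int_{E\times E'}p_i(u)q_i(u,v)\,d\pi.$$

By (9) and the symmetry of $\pi$, the functions $p_i(u)q_i(u,v)$ and $p_i(v)q_i(v,u)$ have equal integrals over every such set $E\times E'$. They therefore agree $\pi$-almost everywhere on $K^2\cap\Delta$. Letting $K$ increase and using $(*)$, we get, $\pi$-almost everywhere on $\Delta$,
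$$p(u)q(u,v)=p(v)q(v,u),$$
$$(1-p(u))(1-q(u,v))=(1-p(v))(1-q(v,u)).$$
Subtracting gives (7). Using (7) to eliminate $q(v,u)$ from the first equation gives (8). ∎

## 5. Regularity

Put $r=p-\lambda_1$, so that $|r|\le1$. Define
$$R(u)=\int_0^ur,\qquad W(u,v)=R(u+v)-R(u)-R(v).$$
Define $U(u,v)$ in the same way as $W$, with $r^2$ in place of $r$. Both functions are Lipschitz and vanish at $u=0$. For fixed $X$ and almost every $u$,
$$\frac d{du}W(u,X-u)=r(X-u)-r(u),\qquad \frac d{du}U(u,X-u)=r(X-u)^2-r(u)^2.\tag{10}$$

**Lemma 7.** *For every $u\in(0,L)$, we have the identity of measures*
$$D(u,X-u)\,dX=W(u,X-u)\,d\varphi(X)\qquad\text{on }(u,L).\tag{11}$$
*Moreover, $D(u,v)\ne0$ implies $W(u,v)\ne0$.*

*Proof.* As distributions on $\Delta$,
$$\partial_uD=(q(u,v)-\lambda_1)\pi,\qquad\partial_vD=(q(v,u)-\lambda_1)\pi.\tag{12}$$
Pass to the coordinates $(u,X)$, where $X=u+v$. By (7),
$$\partial_u\big[D(u,X-u)\big]=\big(r(X-u)-r(u)\big)\,du\,d\varphi(X).$$
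Fix $u_0\in(0,L)$ and $\zeta\in C_c^\infty(u_0,L)$. The function
$$u\longmapsto\int\zeta(X)D(u,X-u)\,dX-\int\zeta(X)W(u,X-u)\,d\varphi(X)$$
is continuous on $[0,u_0]$ and vanishes at $0$. By (10), its distributional derivative is zero. Hence it vanishes at $u_0$, which proves (11).

Suppose $W(u,X_0-u)=0$ but $D(u,X_0-u)\ne0$. Then $|W(u,X-u)|\le2|X-X_0|$. By (11), near $X_0$ the measure $d\varphi$ dominates a positive multiple of $dX/|X-X_0|$. This is impossible, because $\varphi$ is finite there. ∎

Define
$$G=\{X\in(0,L):W(u,X-u)\ne0\text{ for some }u\in(0,X)\},$$
$$\ell=\sup\{X\in[0,L):R\text{ is linear on }[0,X]\}.$$
The set $G$ is open, and it is nonempty by Lemma 7. Thus $\ell<L$ and $G\subset(\ell,L)$. Put
$$N=(\ell,L)\setminus G,\qquad\Omega=(0,\ell)\cup G.$$

**Lemma 8.** *The set $N$ has no accumulation point in $(\ell,L)$. In particular, the open set $\Omega$ has countable complement in $(0,L)$.*

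*Proof.* Suppose $X<X+\delta$ both belong to $N$. Comparing $W(u,X-u)=0$ with $W(u+\delta,X-u)=0$ gives
$$R(u+\delta)-R(u)=R(X+\delta)-R(X)\qquad(0\le u\le X).$$
If $N$ accumulates at $X_0<L$, there are such pairs with $X\to X_0$ and $\delta\to0$. Dividing by $\delta$ shows that $R'$ has the same value at all points of $(0,X_0)$ where it exists. Since $R$ is Lipschitz, it is linear on $[0,X_0]$. Hence $X_0\le\ell$. ∎

Let $O=\{(u,v):u,v\in\Omega,\ u+v\in G\}$. This is a symmetric open set.

**Lemma 9.** *After changing $r$ on a null set, $r\in C^\infty(\Omega)$. Also $\varphi\in C^\infty(G)$, and $\psi=\varphi'$ is positive on $G$. Put $k=\psi'/\psi$. Whenever $X=u+v\in G$,*
$$D=\psi(X)\,W,\qquad \tfrac12k(X)W^2+r(X)W=U.\tag{13}$$
*At every point of $O$,*
$$\big(r(u)-r(v)\big)\big(\partial_uD(u,v)-r(v)\psi(u+v)\big)=0.\tag{14}$$

*Proof.* Near a point of $G$, choose a fixed $u$ for which $W(u,X-u)\ne0$. By (11), $\varphi$ is $C^1$ there, with
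$$\psi(X)=D(u,X-u)/W(u,X-u).$$
Now (11) gives $D=\psi(X)W$ for all $u+v\in G$. By (4), $D$ is locally Lipschitz on this region. The displayed quotient then shows that $\psi$ is locally Lipschitz on $G$.

On the same region, $\pi=\psi(u+v)\,du\,dv$. Thus (8) and (12) give (14) Lebesgue-almost everywhere. Substitute
$$\partial_uD=\psi'(X)W+\psi(X)\big(r(X)-r(u)\big)$$
to obtain, almost everywhere,
$$\big(r(v)-r(u)\big)\big(\psi'(X)W+\psi(X)r(X)\big)=\psi(X)\big(r(v)^2-r(u)^2\big).$$
Integrate along $u+v=X$, using (10). For almost every $X\in G$ and every $u\in[0,X]$,
$$\tfrac12\psi'(X)W^2+\psi(X)r(X)W=\psi(X)U.\tag{15}$$

Fix $X_0\in G$. The values of $W(u,X_0-u)$ fill a nondegenerate interval. By Lemma 8, we can choose $u_1,u_2$ with $X_0-u_j\in\Omega$ at which these values are distinct and nonzero. Write $W_j(X)=W(u_j,X-u_j)$ and $U_j(X)=U(u_j,X-u_j)$. For $X$ near $X_0$, the linear system
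$$\tfrac12\tilde k\,W_j^2+\tilde r\,W_j=U_j\qquad(j=1,2)\tag{16}$$
has determinant $\frac12W_1W_2(W_1-W_2)\ne0$. Its solution $(\tilde k,\tilde r)$ is continuous in $X$.

By (15), $\psi'=\tilde k\psi$ and $\psi r=\psi\tilde r$ almost everywhere near $X_0$. So $\psi$ is a constant multiple of $\exp\int\tilde k$. The constant is positive, since $\varphi$ is $C^1$ and strictly increasing there. Thus $k=\tilde k$, and $r=\tilde r$ almost everywhere.

On $(0,\ell)$, $r$ is almost everywhere constant. We may therefore take $r$ continuous on $\Omega$. If $r\in C^n(\Omega)$, then $W_j$ and $U_j$ are $C^{n+1}$ near $X_0$, and by (16) so are $k$ and $r$. Induction proves the smoothness assertions. Identities (13) and (14) now hold everywhere as stated, by continuity. ∎

**Lemma 10.** *If $v\in\Omega$ and $r'(v)\ne0$, then*
$$D(u,v)=r(v)\big(\varphi(u+v)-\varphi(v)\big)\qquad(0\le u<L-v).\tag{17}$$
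*If also $r(v)\ne0$, then $[v,L)\subset G$.*

*Proof.* Since $r'(v)\neq0$, we have $v\in G$. By Lemma 8, $(u,v)\in O$ for all but countably many $u\in(0,L-v)$. For each such $u$, there are $v_n\to v$ with $r(v_n)\ne r(u)$. Equation (14) and continuity give $\partial_uD(u,v)=r(v)\psi(u+v)$.

The continuous function $u\mapsto D(u,v)-r(v)\varphi(u+v)$ therefore has derivative zero outside a countable set. Such a function is constant, and evaluation at $u=0$ gives (17).

If $r(v)\ne0$, then $D(u,v)\ne0$ for $0<u<L-v$. Lemma 7 gives $u+v\in G$. ∎

## 6. The case $r'\equiv0$: broken families

Assume $r'=0$ throughout $\Omega$. We first show that $N$ is empty.

If $X\in N$, then (10) gives
$$r(u)=r(X-u)\quad\text{for almost every }u\in(0,X).\tag{18}$$
By Lemma 8, $r$ is constant on an interval immediately to the left of $X$. So it is almost everywhere constant near $0$, and $\ell>0$. Let $r_0$ be its value on $(0,\ell)$.

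By (18), $r=r_0$ almost everywhere on $(X-\ell,X)$ for every $X\in N$. The definition of $\ell$ then forces $X>2\ell$. By Lemma 8, $N$ has a least element $X_1$. The function $r$ is constant on $(\ell,X_1)$ and equals $r_0$ near the right endpoint. Thus $R$ is linear on $[0,X_1]$, a contradiction.

Hence $G=(\ell,L)$, and $r$ has a constant value $r_1$ there. Since $R$ is not linear on $[0,L)$, we have $\ell>0$, and the value $r_0$ of $r$ on $(0,\ell)$ differs from $r_1$. Consequently
$$W=(r_1-r_0)m,\qquad U=(r_1^2-r_0^2)m,$$
where
$$m(u,v)=(u+v-\ell)^+-(u-\ell)^+-(v-\ell)^+=\big(\min(u,\ell)+\min(v,\ell)-\ell\big)^+.$$

On each line $u+v=X>\ell$, the function $m$ takes infinitely many values. The second identity in (13) is polynomial in $m$, so its coefficient of $m^2$ vanishes. Thus $k=0$, and $\psi$ is a constant $\psi_0>0$ on $(\ell,L)$. By (13) and Lemma 7,
$$D=\kappa m\quad\text{on }\Delta,\qquad\kappa=\psi_0(r_1-r_0)\ne0.$$

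If $L<\infty$, then $\varphi(L)<\infty$, so (5) forces $m(L/2,L/2)=0$. But $m(L/2,L/2)=\min(L-\ell,\ell)>0$. Therefore $L=\infty$ and $\varphi(L)=\infty$.

Put $b=\varphi(\ell)$ and $g=\varphi^{-1}/\ell$ on $[0,b]$. Let $\xi=\varphi(u)$ and $\eta=\varphi(v)$, and let $\sigma$ be as in the definition of $B_c$. Then $m=\ell(\sigma-1)^+$, and $\sigma<1$ exactly when $u+v<\ell$. In that range $F_i=\varphi(u+v)=g^{-1}(\sigma)$. Otherwise,
$$\varphi(u+v)=b+(\xi-b)^++(\eta-b)^++\psi_0m.$$
It follows that $F_i=B_{c_i}(\xi,\eta)$, with
$$c_1=\ell(\psi_0+\kappa/\lambda_1),\qquad c_2=\ell(\psi_0-\kappa/\lambda_2).$$
Finally, $b+c_i=F_i(\ell,\ell)\ge b$, so $c_i\ge0$. This is the required conclusion.

## 7. The case $r'\not\equiv0$: rational families

Choose $v_0\in\Omega$ with $r(v_0)r'(v_0)\ne0$.

**Step 1: $\varphi(L)=\infty$.** Otherwise, put $v=v_0$ in (17) and let $u\uparrow L-v_0$. The left side tends to $0$ by (5). The right side tends to $r(v_0)(\varphi(L)-\varphi(v_0))\ne0$, a contradiction.

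Together with Section 6, this already settles the case $h(0)<\infty$, which is all that Theorem 1 needs.

**Step 2: differential equations.** By Lemma 10, $[v_0,L)\subset G$. Combining (13) and (17), we have for $0\le u<L-v_0$
$$R(u)=R(u+v_0)-R(v_0)-r(v_0)\,\frac{\varphi(u+v_0)-\varphi(v_0)}{\psi(u+v_0)}.$$
Thus $R$ is smooth up to $0$, and $R'(0)=0$. Put $\alpha=R''(0)$ and $\beta=R'''(0)$.

On the open subset of $O$ where $r(u)\ne r(v)$, equation (14) and symmetry give
$$\partial_uD=r(v)\psi(u+v),\qquad\partial_vD=r(u)\psi(u+v).$$
Equality of the mixed derivatives yields
$$r'(u)-r'(v)+k(u+v)\big(r(u)-r(v)\big)=0.\tag{19}$$
By continuity, this holds on the closure of that subset in $O$. On the remaining open set, $r(u)=r(v)$ identically, so $r'(u)=r'(v)=0$. Hence (19) holds throughout $O$.

Applying $\partial_u-\partial_v$ to (19) gives
$$r''(u)+r''(v)+k(u+v)\big(r'(u)+r'(v)\big)=0.$$
Let $v\to0$ within $\Omega$ in both equations. On $G$ we obtain
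$$r'+kr=\alpha,\qquad r''+\beta+k(r'+\alpha)=0.\tag{20}$$

**Step 3: $G=(0,L)$.** Let $(X_0,L)$ be the component of $G$ containing $v_0$, and suppose $X_0>0$. By Lemma 10, $rr'=0$ on $\Omega\cap(0,X_0)$. Since $R$ is smooth up to $0$ and $R'(0)=0$, it follows that $R=0$ near $0$. In particular $\alpha=0$.

By (20), $r'+kr=0$, so $r$ has no zero on $(X_0,L)$. For $u$ in this interval and small $v\in\Omega$, equation (19) gives $k(u+v)=k(u)$. Hence $k$ is constant on $(X_0,L)$. It is nonzero because $r'(v_0)\ne0$. On this interval,
$$\psi(u)=C_1\exp(ku),\qquad r(u)=C_2\exp(-ku),\qquad C_1C_2\ne0.$$
Step 1 now forces $L=\infty$. For $u,v>X_0$, formula (17) becomes
$$D(u,v)=\frac{C_1C_2}{k}\big(\exp(ku)-1\big).$$
This is not symmetric in $u,v$, a contradiction. Thus $G=(0,L)$.

**Step 4: integration.** The first equation in (20) says that $(r\psi)'=\alpha\psi$. Hence $r\psi=\alpha\varphi+C$ for a constant $C$. Near $0$, we have $r(u)=O(u)$, while $\psi$ is integrable and $\varphi(u)\to0$. Thus $C=0$. Since $r\not\equiv0$, also $\alpha\ne0$.

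Write $\psi=V\circ\varphi$, where $V$ is smooth and positive on $(0,\infty)$. With $\xi=\varphi(u)$, and with $V$ and its derivatives evaluated at $\xi$,
$$k=V',\qquad r=\frac{\alpha\xi}{V},\qquad r'=\alpha\Big(1-\frac{\xi V'}V\Big),\qquad r''=\alpha\Big(-V'-\xi V''+\frac{\xi (V')^2}V\Big).$$
The second equation in (20) reduces to
$$V'-\xi V''+\beta/\alpha=0.$$
Differentiating gives $V'''=0$, so $V$ is a polynomial of degree at most two.

The function $\varphi$ is a nonconstant solution of $\varphi'=V(\varphi)$ with $\varphi(0)=0$. Uniqueness for this differential equation gives $V(0)>0$. We can therefore write
$$V(\xi)=V(0)(1+c\xi+a\xi^2)=V(0)V_c(\xi).$$
Here $V_c>0$ on $[0,\infty)$, so $a\ge0$. Thus $\varphi^{-1}$ is a positive multiple of the generator of $A_c$ found in Section 2. With $\eta=\varphi(v)$, the condition $u+v<L$ is equivalent to $a\xi\eta<1$, and in that range $\varphi(u+v)=A_c(\xi,\eta)$.

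The derivative $r'=\alpha(1-a\xi^2)/V_c(\xi)$ has at most one zero. So (17) holds for all $v\in(0,L)$ by continuity. Using (1), we get
$$D=\frac{\alpha}{V(0)}\cdot\frac{\xi\eta}{1-a\xi\eta}.$$
Hence there are real numbers $c_1,c_2$ such that
$$F_i=\frac{\xi+\eta+c_i\xi\eta}{1-a\xi\eta}\qquad(a\xi\eta<1).$$

It remains to check that $V_{c_i}>0$ on $[0,\infty)$. Since $F_i\ge\eta$, the first identity in (1) gives $V_{c_i}\ge0$ there. A zero would have to be a double root $\eta_0=a^{-1/2}$, with $a>0$. Then $F_i=\eta_0$ on the segment $\xi<\eta_0$, $\eta=\eta_0$. On the other hand, $F_i=\infty$ at every point of the hyperbola $a\xi\eta=1$ other than $(\eta_0,\eta_0)$. This contradicts continuity at $(\eta_0,\eta_0)$.

Therefore $V_{c_i}>0$, and continuity and monotonicity give $F_i=A_{c_i}(\xi,\eta)$ everywhere. This completes the proof of Theorem 2. ∎

## 8. Proofs of Theorem 1 and Corollary 3

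*Proof of Theorem 1.* Put $T=\lambda_1T_1+\lambda_2T_2$. By monotonicity,
$$\lambda_i|T_i(x,y)-T_i(x',y)|\le|T(x,y)-T(x',y)|.$$
Since $T$ is uniformly continuous and the $T_i$ are symmetric, both $T_i$ are continuous. Apply Theorem 2 with $h(x)=1-x$. As $h(0)<\infty$, we must have $T_1=T_2$. ∎

*Proof of Corollary 3.* (a) If the mean were a t-norm, Theorem 2 would apply with $e=1$. Along the graph of $\theta$, both $\xi$ and $\eta$ are positive and finite. Distinct members of a rational family differ at such points when $a\xi\eta<1$, which holds for $x$ near $1$. Distinct members of a broken family differ at such points when $\sigma>1$, which holds for $x$ near $0$. Either case contradicts agreement on the graph.

(b) Let $t$ generate $T$. Take $e=1$, $b=h(x_0)$ and $g=(t\circ h^{-1})/t(x_0)$ on $[0,b]$. The operations $B_c$ with $c>0$ define distinct strict t-norms, and this family is closed under $M$. Their generators all equal $t/t(x_0)$ on $[x_0,1]$, so they all agree with $T$ on $\{T>x_0\}$. ∎

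The derivation of (7) and (8) uses that there are exactly two summands. Convex combinations of three or more t-norms are not covered by this argument.

## References

1. C. Alsina, On a method of Pi-Calleja for describing additive generators of associative functions, *Aequationes Math.* 43 (1992), 14–20.
2. C. Alsina, M. J. Frank, B. Schweizer, Problems on associative functions, *Aequationes Math.* 66 (2003), 128–140.
3. G. Bauza-Llompart, R. Fernandez-Peralta, M. Munar, Reconstruction of continuous Archimedean t-norms from their section along an increasing curve, arXiv:2610.20874 (2026).
4. F. Durante, P. Sarkoci, A note on the convex combinations of triangular norms, *Fuzzy Sets Syst.* 159 (2008), 77–80.
5. A. Járai, *Regularity Properties of Functional Equations in Several Variables*, Springer, 2005.
6. S. Jenei, On the convex combination of left-continuous t-norms, *Aequationes Math.* 72 (2006), 47–59.
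7. E. P. Klement, R. Mesiar, E. Pap, *Triangular Norms*, Kluwer, 2000.
8. Y. Ouyang, J. Fang, Some observations about the convex combination of continuous triangular norms, *Nonlinear Anal.* 68 (2008), 3382–3387.
9. M. Petrík, Convex combinations of strict t-norms, *Soft Comput.* 14 (2010), 1053–1057.
10. M. Petrík, P. Sarkoci, Convex combinations of nilpotent triangular norms, *J. Math. Anal. Appl.* 350 (2009), 271–275.
11. M. S. Tomás, Sobre algunas medias de funciones asociativas, *Stochastica* 11 (1987), 25–34.
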